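\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}

\newcommand{\qed}{\hfill$\square$\par\vskip12pt}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}
\title{Anti-L\"owner Functions of Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $g$ on an interval of positive numbers is anti-L\"owner of order $N$ if all matrices
$K_g=\left(\frac{g(x_i)+g(x_j)}{x_i+x_j}\right)_{i,j=1}^N$ are positive semidefinite.
Audenaert found a necessary condition for this when $N$ is even.
We give a necessary and sufficient condition for every order and every interval:
a positive $g$ is anti-L\"owner of order $2n$, respectively $2n+1$, exactly when the two functions
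$\sqrt t\,g(\sqrt t)^{\pm1}$ are matrix monotone, respectively matrix concave, of order $n$.
Neither function can be omitted, and the orders are best possible.
We also parametrise the anti-L\"owner functions of order $N$ by $N-1$ numbers and one arbitrary
measurable function with values in $[-1,1]$.
Finally, we prove a mean value theorem for the inertia of $K_g$, which extends the characterisation to
indefinite matrices, and the inertia formula of Bhatia and Jain from powers to general functions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $f$ be a real function on an open interval, and let $A,B$ range over the $n\times n$ Hermitian matrices
with eigenvalues in that interval. One calls $f$ \textit{matrix monotone of order $n$} if $f(A)\le f(B)$
whenever $A\le B$, and \textit{matrix concave of order $n$} if
$f(\lambda A+(1-\lambda)B)\ge\lambda f(A)+(1-\lambda)f(B)$ for $0\le\lambda\le1$.
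Monotonicity of all orders is known as \textit{operator monotonicity}.
Since the work of L\"owner and Kraus these properties have been studied through matrices of divided
differences, the first of them being the L\"owner matrix
$\bigl((f(t_i)-f(t_j))/(t_i-t_j)\bigr)_{i,j}$; see \cite{donoghue}.

Sums in place of differences lead to the \textit{anti-L\"owner matrix}, or Kwong matrix,
$$
K_g=\left(\frac{g(x_i)+g(x_j)}{x_i+x_j}\right)_{i,j=1}^N
$$
of a real function $g$ on $(a,b)$, where $0\le a<b\le\infty$.
Following Audenaert \cite{aud}, we say that $g$ is \textit{anti-L\"owner of order $N$} if $K_g$ is positive
semidefinite for all distinct $x_1,\ldots,x_N$ in $(a,b)$.
Such a function is non-negative. If $N\ge2$ and it has a zero, then it vanishes identically,
because a zero on the diagonal of $K_g$ forces a zero row.
We therefore take $N\ge2$ and $g>0$ throughout.

Kwong \cite{kwong} showed that positive operator monotone functions on $(0,\infty)$ are anti-L\"owner of all
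orders, and Bhatia (\cite{bhatia}, p.~195) asked for a description of all functions with this property.
Audenaert \cite{aud} proved that if $g$ is anti-L\"owner of order $2n$, then $\sqrt t\,g(\sqrt t)$ is matrix
monotone and $g(\sqrt t)/\sqrt t$ is matrix monotone decreasing, both of order $n$.
He deduced that the anti-L\"owner functions of all orders on $(0,\infty)$ are the functions
\begin{equation}\label{eq:int}
g(x)=\frac{\alpha}{x}+\beta x+\int_0^\infty\frac{x}{s+x^2}\,d\mu(s),\qquad \alpha,\beta\ge0,\quad\mu\ge0 .
\end{equation}
For a fixed order his theorem is an implication in one direction, and it is stated for even orders only.
He remarked that there seemed to be no obvious way to prove sufficiency, as no counterpart of
(\ref{eq:int}) is known at fixed order.

Subsequent papers deal with conditional negativity of $K_g$ \cite{HS}, with operator monotone functions on
$(0,1)$ \cite{MST}, with the inertia of $K_g$ for $g(x)=x^r$ \cite{BJ}, and with infinite divisibility
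\cite{suzuki}. To our knowledge the problem of fixed order has remained open. It is solved below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
With a positive function $g$ on $(a,b)$ we associate three functions on $(a^2,b^2)$:
$$
f_+(t)=\sqrt t\,g(\sqrt t),\qquad f_-(t)=\frac{\sqrt t}{g(\sqrt t)},\qquad
h(t)=\frac{f_+(t)}{t}=\frac1{f_-(t)} .
$$

\begin{theorem}\label{th:main}
Let $g$ be any positive function on $(a,b)$, and let $n\ge1$.
\begin{enumerate}
\item $g$ is anti-L\"owner of order $2n$ if and only if $f_+$ and $f_-$ are matrix monotone of order $n$
on $(a^2,b^2)$.
\item $g$ is anti-L\"owner of order $2n+1$ if and only if $f_+$ and $f_-$ are matrix concave of order $n$
on $(a^2,b^2)$.
\end{enumerate}
\end{theorem}

Inversion reverses the order of positive definite matrices, so Audenaert's theorem is the `only if' half of
part 1. Theorem \ref{th:main} also settles, in each dimension separately, Kwong's problem \cite{kwong} on
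the equation $AX+XA=g(A)B+Bg(A)$. In an eigenbasis of $A$ the solution is the Schur product $K_g\circ B$.
Hence it is positive definite for all positive definite $N\times N$ matrices $A,B$, with the spectrum of $A$
in $(a,b)$, precisely when $g$ is positive and anti-L\"owner of order $N$.

From now on $n=\lfloor N/2\rfloor$. For a list $S=(t_1,\ldots,t_N)$ we write
$$
[S]f=\sum_{i=1}^N\frac{f(t_i)}{\prod_{j\ne i}(t_i-t_j)}
$$
for the divided difference, extended by continuity to repeated nodes when $f\in C^{N-1}$.
Theorem \ref{th:main} comes from the following statement about a single matrix.

\begin{theorem}\label{th:cong}
Let $x_1,\ldots,x_N$ be distinct positive numbers at which $g$ is positive. Put $S=(x_1^2,\ldots,x_N^2)$ and
$$
H_\pm=\Bigl((-1)^N[S](t^{j+k}f_\pm)\Bigr)_{j,k=0}^{n-1}.
$$
Then $K_g$ is congruent to $H_+\oplus H_-$ if $N$ is even, and to $H_+\oplus H_-\oplus(1)$ if $N$ is odd.
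\end{theorem}

Theorem \ref{th:main} does not say how to produce functions that meet both of its conditions.
At infinite order this is the job of (\ref{eq:int}). At order $N$ it is done by the differential system
\begin{equation}\label{eq:sys}
\begin{aligned}
x\frac{dg}{dx}&=\gamma_1g,\\
2x\frac{d\gamma_k}{dx}&=(1-\gamma_k^2)\bigl((k+1)\gamma_{k+1}-(k-1)\gamma_{k-1}\bigr),\qquad 1\le k\le N-2,
\end{aligned}
\end{equation}
where $\gamma_0=0$. In a \textit{solution}, $g,\gamma_1,\ldots,\gamma_{N-2}$ are locally Lipschitz,
$\gamma_{N-1}$ is measurable, and the equations hold almost everywhere.
The system can also be read as a recursion. It computes $\gamma_1,\gamma_2,\ldots$ from a sufficiently
smooth $g$, for as long as the values $\pm1$ are avoided.

\begin{theorem}\label{th:param}
Fix $x_0\in(a,b)$. For every choice of
$$
g(x_0)>0,\qquad \gamma_1(x_0),\ldots,\gamma_{N-2}(x_0)\in[-1,1],
$$
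and of a measurable function $\gamma_{N-1}:(a,b)\to[-1,1]$, the system (\ref{eq:sys}) has a unique solution
on $(a,b)$, and $|\gamma_k|\le1$ for all $k$.
The functions $g$ obtained in this way are exactly the positive anti-L\"owner functions of order $N$.

If $|\gamma_k(x_0)|=1$ for some $k\le N-2$, then $g$ is anti-L\"owner of all orders.
The remaining data correspond one-to-one to their functions $g$, with $\gamma_{N-1}$ taken modulo null sets.
\end{theorem}

For instance, in terms of $\psi(\tau)=\log g(e^\tau)$, order $2$ means $|\psi'|\le1$ and order $3$ means
$(\psi')^2+|\psi''|\le1$. Extending $\gamma_{N-1}$ by zero, we see that every anti-L\"owner function of order
$N$ on $(a,b)$ is the restriction of one on $(0,\infty)$.
The proof also shows that such a function is of class $C^{N-2}$, with $g^{(N-2)}$ locally Lipschitz.
This is optimal, since a jump of $\gamma_{N-1}$ produces a jump of $g^{(N-1)}$ when the initial values
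$\gamma_k(x_0)$ lie in $(-1,1)$. In particular, different orders give different classes on every interval.

The functions $\gamma_k$ still govern $K_g$ when they leave $[-1,1]$.

\begin{theorem}\label{th:inertia}
Let $g\in C^{N-1}(a,b)$ be positive, and suppose that $\gamma_1,\ldots,\gamma_{N-2}$, computed from
(\ref{eq:sys}), never take the values $\pm1$. Then for all $x_1<\cdots<x_N$ in $(a,b)$ there is a point
$\xi\in[x_1,x_N]$ such that $K_g$ is congruent to
$$
\diag(d_0,\ldots,d_{N-1}),\qquad d_j=\prod_{k=1}^j\bigl(1-\gamma_k(\xi)^2\bigr).
$$
In particular, if $\gamma_{N-1}$ avoids $\pm1$ too, then $K_g$ is non-singular and its inertia does not
depend on the nodes.
\end{theorem}

Take $g(x)=x^r$. Then $\gamma_k=r/k$ for odd $k$ and $\gamma_k=0$ for even $k$, so the eigenvalues of $K_g$
have the signs of the numbers
$$
\prod_{k\le j,\ k\ \mathrm{odd}}(k^2-r^2),\qquad j=0,\ldots,N-1 .
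$$
This is the theorem of Bhatia and Jain \cite{BJ}, apart from the elementary case of odd integers $r$ with
$|r|\le N-2$, which our hypothesis excludes. An example after the proof shows that, with no hypothesis on the
lower orders, local data do not determine the inertia in this way.

Our last theorem shows that Theorem \ref{th:main} cannot be sharpened.
Let $\cM_N(J)$ be the class of functions on $J$ that are matrix monotone of order $n$, if $N=2n$, or matrix
concave of order $n$, if $N=2n+1$. Let $\cM_N^+$ consist of the positive members of $\cM_N(0,\infty)$.
The \textit{interpolation class} $\cC_N$ consists of the functions on $(0,\infty)$ that agree, on each set of
$N$ points, with some positive operator monotone function on $(0,\infty)$.
Ameur, Kaijser and Silvestrov \cite{AKS} proved that
$\cM_{2n+2}^+\subset\cC_{2n+1}\subset\cC_{2n}\subset\cM_{2n}^+$, and Osaka and Tomiyama \cite{OT} showed that
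the last inclusion is strict.

\begin{theorem}\label{th:sharp}
A positive function $g$ on $(0,\infty)$ is anti-L\"owner of order $N$ if and only if $f_+\in\cC_N$. Moreover,
$$
\cC_N=\{f\in\cM_N^+:\ t/f\in\cM_N^+\},\qquad \cM_{N+1}^+\subsetneq\cC_N\subsetneq\cM_N^+ .
$$
More precisely, for every non-empty open interval $J\subset(0,\infty)$ there exist
\begin{enumerate}
\item a function $f\in\cC_N$ such that neither $f$ nor $t/f$ belongs to $\cM_{N+1}(J)$;
\item a function $f\in\cM_N^+$ such that $t/f$ does not belong to $\cM_N(J)$.
\end{enumerate}
\end{theorem}

The first sentence is essentially the classical criterion for interpolation by positive real functions
\cite{YS}; we include its short proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
We use one result from the theory of matrix functions of fixed order. It is due to Hein\"avaara
(\cite{hein2}, Theorems 1.3 and 1.4) and needs no regularity assumption. For smooth functions it restates the
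Hankel matrix criteria of Dobsch and Donoghue \cite{donoghue} and of \cite{hein1}.

\begin{proposition}\label{prop:hein}
A real function $f$ on an open interval $J$ belongs to $\cM_N(J)$ if and only if $(-1)^N[S](fv^2)\ge0$ for
all lists $S$ of $N$ distinct points of $J$ and all real polynomials $v$ of degree less than $n$.
\end{proposition}

Every real polynomial $P$ of degree less than $N$ can be written uniquely as
$$
P(z)=u(z^2)+zv(z^2),\qquad \deg u<N-n,\quad \deg v<n .
$$
Then $P(z)P(-z)=p(z^2)$, where $p=u^2-tv^2$. For a list $S$ of $N$ nodes define the quadratic form
\begin{equation}\label{eq:Q}
Q_S(P)=(-1)^{N-1}[S](hp)=(-1)^{N-1}[S](hu^2)+(-1)^N[S](f_+v^2).
\end{equation}
This separation of even and odd parts is familiar from the Li\'enard--Chipart stability criterion.
The following identity connects it with anti-L\"owner matrices.

\begin{proposition}\label{prop:id}
Let $x_1,\ldots,x_N$ be distinct and positive, and $S=(x_1^2,\ldots,x_N^2)$. The partial fraction expansion
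$$
\frac{P(z)}{\prod_j(x_j+z)}=\sum_{j=1}^N\frac{c_j}{x_j+z}
$$
defines a linear bijection $P\mapsto c\in\mathbb{R}^N$, and $c^TK_g\,c=Q_S(P)$.
\end{proposition}

For $N=2$ this says that $K_g$ is congruent to $\diag(-[S]h,[S]f_+)$. Thus order $2$ means that $f_+$ is
non-decreasing and $f_+(t)/t$ is non-increasing. Note that this makes $g$ continuous.

\medskip
\textit{Proof of Proposition \ref{prop:id}.}
The map is clearly bijective, with $c_i=P(-x_i)/\prod_{j\ne i}(x_j-x_i)$. By symmetry,
\begin{align*}
c^TK_g\,c&=2\sum_i g(x_i)c_i\sum_j\frac{c_j}{x_j+x_i}
=\sum_i\frac{g(x_i)}{x_i}\,\frac{c_iP(x_i)}{\prod_{j\ne i}(x_j+x_i)}\\
&=\sum_i\frac{h(x_i^2)\,p(x_i^2)}{\prod_{j\ne i}(x_j^2-x_i^2)}=Q_S(P).
\end{align*}
\qed

\textit{Proof of Theorem \ref{th:cong}.}
The $v$-part of (\ref{eq:Q}) has matrix $H_+$. To identify the $u$-part, equip the $N$-dimensional space of
functions on $S$ with the form
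$$
\langle y,z\rangle=(-1)^{N-1}[S](hyz).
$$
It is diagonal, and for increasing nodes its coefficients have signs $+,-,+,\ldots$.
So it is non-degenerate and has $n$ negative squares.
The $u$-part is its restriction to the space $U$ of polynomials of degree less than $N-n$.
Since $[S]$ annihilates polynomials of degree at most $N-2$, a dimension count gives
$$
U^\perp=\{v/h:\ \deg v<n\}.
$$
As $1/h=f_-$, the restriction of the form to $U^\perp$ has matrix $-H_-$.

Both restrictions have the same kernel $W=U\cap U^\perp$, of dimension $d$, say. The space $W$ is isotropic,
and therefore
$$
W^\perp/W=(U/W)\oplus(U^\perp/W)
$$
has $n-d$ negative squares. Writing $\pi$ and $\nu$ for the numbers of positive and negative squares, we get
$$
\nu(U)+\pi(H_-)=n-d=\nu(H_-)+\pi(H_-).
$$
Hence the $u$-part has the same nullity and the same number of negative squares as $H_-$.
Its dimension is larger by $N-2n$, so it has $N-2n$ more positive squares.
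\qed

\textit{Proof of Theorem \ref{th:main}.}
By Theorem \ref{th:cong}, $g$ is anti-L\"owner of order $N$ if and only if $H_+$ and $H_-$ are positive
semidefinite for all lists of $N$ distinct nodes. By Proposition \ref{prop:hein}, this means that
$f_+,f_-\in\cM_N(a^2,b^2)$.
\qed

We turn to the local theory. Put $\phi(\tau)=g(e^\tau)$. Until the end of the proof of Theorem
\ref{th:param}, derivatives are taken with respect to $\tau=\log x$. The formal Taylor expansion
\begin{equation}\label{eq:C}
C(\tau,w)=\phi(\tau+2\artanh w)=m_0(\tau)+2\sum_{k\ge1}m_k(\tau)w^k
\end{equation}
defines $m_0=\phi$ and, for $k\ge1$, expresses $m_k$ as $2^{k-1}\phi^{(k)}/k!$ plus a linear combination of
lower derivatives with constant coefficients. Let
$$
T_N(\tau)=\bigl(m_{|j-k|}(\tau)\bigr)_{j,k=0}^{N-1}.
$$
As usual, $W^{k,\infty}_{\rm loc}$ denotes the functions whose distributional derivatives of orders up to $k$
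are locally bounded.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item If $g\in C^{N-1}$ and $S=(t,\ldots,t)$ with $t=e^{2\tau}$, then $Q_S$ is congruent to $T_N(\tau)$.
\item A positive function $g$ is anti-L\"owner of order $N$ if and only if it is continuous,
$\phi\in W^{N-1,\infty}_{\rm loc}$, and $T_N\ge0$ almost everywhere.
\end{enumerate}
\end{proposition}

\textit{Proof.}
In part 1 only the derivatives of $g$ of orders less than $N$ at $x=e^\tau$ occur, so we may assume that $g$
is a polynomial. Writing the divided difference as a residue, and substituting $z^2$ for its variable, we get
$$
Q_S(P)=\Res_{z=x}\ g(z)\,\frac{P(z)P(-z)}{(x^2-z^2)^{N-1}}\,\frac{2\,dz}{z^2-x^2}.
$$
Let $w=(z-x)/(z+x)$, so that $z=e^{\tau+2\artanh w}$ and $dw/w=2x\,dz/(z^2-x^2)$. The formula
$P(z)/(x+z)^{N-1}=A(w)=\sum_{j<N}a_jw^j$ is an invertible linear change of coordinates, and $z\mapsto-z$
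corresponds to $w\mapsto1/w$. Hence
$$
Q_S(P)=\frac1x\Res_{w=0}\ C(\tau,w)A(w)A(1/w)\frac{dw}{w}=\frac1x\sum_{j,k}m_{|j-k|}a_ja_k .
$$

For smooth $g$, part 2 follows from part 1 and Proposition \ref{prop:id}. In one direction we let the nodes
coalesce. In the other we use the mean value theorem for divided differences, by which
$Q_S(P)=Q_{(t,\ldots,t)}(P)$ for some $t$ depending on $S$ and $P$.

Now let $g$ be any positive anti-L\"owner function of order $N$. It is also of order $2$, and so continuous.
Let $\phi_\epsilon$ be the convolution of $\phi$ with a smooth non-negative approximate identity supported in
$[-\epsilon,\epsilon]$. The corresponding $g_\epsilon$ is an average of dilations of $g$, so it is
anti-L\"owner of order $N$ on a slightly smaller interval. Its matrix $T_N$ is therefore positive
semidefinite, and its coefficients satisfy $|m_k|\le m_0$ for $k<N$. By induction on $k$ this gives
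$|\phi_\epsilon^{(k)}|\le B_k\phi_\epsilon$ for $k<N$, with constants $B_k$ depending only on $k$.
Consequently $\phi\in W^{N-1,\infty}_{\rm loc}$. The matrix $T_N$ of $\phi_\epsilon$ is the convolution of
that of $\phi$ with the approximate identity, so the latter matrix is positive semidefinite almost everywhere.

Conversely, under the stated conditions the same convolution shows that every $g_\epsilon$ is anti-L\"owner
of order $N$, and hence so is the limit $g$.
\qed

The next proposition identifies the $\gamma_k$ as the Schur parameters of the series (\ref{eq:C}).
For holomorphic self-maps of the disc, Schur parameters at a variable base point are known as higher
hyperbolic derivatives \cite{rivard}. The system (\ref{eq:sys}) is a relative of the Schur flow
\cite{golinskii}, and its role here resembles that of the higher Schwarzian derivatives in the theory of
matrix monotone functions \cite{KS}.

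\begin{proposition}\label{prop:schur}
Let $\phi>0$ be $j$ times differentiable at $\tau$, and suppose that the values
$\gamma_1,\ldots,\gamma_{j-1}$ computed from (\ref{eq:sys}) at $\tau$ differ from $\pm1$. Then, at $\tau$,
\begin{equation}\label{eq:det}
\det T_{j+1}=\phi\,\det T_j\,\prod_{k=1}^j(1-\gamma_k^2).
\end{equation}
Furthermore, $\gamma_j$ is an affine function of $\phi^{(j)}$ with non-zero slope, whose coefficients depend
smoothly on $\phi,\ldots,\phi^{(j-1)}$.
\end{proposition}

\textit{Proof.}
The last assertion follows from (\ref{eq:sys}) by induction. It shows that (\ref{eq:det}) involves only
$\phi(\tau),\ldots,\phi^{(j)}(\tau)$, so we may take $\phi$ smooth. Apply Schur's algorithm to the formal
series $C$:
$$
w\sigma_1=\frac{C-\phi}{C+\phi},\qquad \alpha_k=\sigma_k|_{w=0},\qquad
w\sigma_{k+1}=\frac{\sigma_k-\alpha_k}{1-\alpha_k\sigma_k}.
$$
It can be continued as long as $\alpha_k\ne\pm1$. With $\alpha_k$ in place of $\gamma_k$, (\ref{eq:det}) is
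the classical expression for Toeplitz determinants in terms of Schur parameters (\cite{simon}, Chapters 1
and 3). It is usually stated for positive definite matrices, but as an identity between rational functions of
$m_0,\ldots,m_j$ it holds in general. It remains to prove that $\alpha_k=\gamma_k$.
Clearly $\alpha_1=\phi'/\phi=\gamma_1$.

The derivation $\cD=2\partial_\tau-(1-w^2)\partial_w$ annihilates $C$, and
$\cD(w\sigma)=w\cD\sigma-(1-w^2)\sigma$ for any series $\sigma$. We claim that, with $\alpha_0=0$,
\begin{equation}\label{eq:ric}
w\cD\sigma_k=k(\sigma_k-\alpha_k)-kw^2\sigma_k(1-\alpha_k\sigma_k)-(k-1)\alpha_{k-1}w(1-\sigma_k^2).
\end{equation}
For $k=1$ this is a rearrangement of $\cD(w\sigma_1)=-\alpha_1(1-w^2\sigma_1^2)$, which follows from
$\cD C=0$. Assume (\ref{eq:ric}) for some $k$ with $\alpha_k\ne\pm1$. Put $y=w\sigma_{k+1}$ and
$\lambda=(1-\alpha_k^2)/(1-\alpha_k\sigma_k)^2$. Then
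\begin{gather*}
\cD y=\lambda\,\cD\sigma_k-\frac{2\alpha_k'}{1-\alpha_k^2}(1-y^2),\qquad \lambda(1-\sigma_k^2)=1-y^2,\\
\lambda(\sigma_k-\alpha_k)=y(1+\alpha_ky),\qquad \lambda\sigma_k(1-\alpha_k\sigma_k)=y+\alpha_k .
\end{gather*}
With $\beta=(k-1)\alpha_{k-1}+2\alpha_k'/(1-\alpha_k^2)$ we obtain
$$
w\cD y=ky(1+\alpha_ky)-kw^2(y+\alpha_k)-\beta w(1-y^2).
$$
After substituting $y=w\sigma_{k+1}$ and dividing by $w$, this becomes
$$
w\cD\sigma_{k+1}=(k+1)(1-w^2)\sigma_{k+1}-\beta(1-w^2\sigma_{k+1}^2)-k\alpha_kw(1-\sigma_{k+1}^2).
$$
Setting $w=0$ gives $\beta=(k+1)\alpha_{k+1}$. This proves (\ref{eq:ric}) for $k+1$, and it also shows that
the $\alpha_k$ obey the recursion (\ref{eq:sys}).
\qed

\textit{Proof of Theorem \ref{th:param}.}
In the variable $\tau$, the right-hand sides of (\ref{eq:sys}) are polynomials in the unknowns with bounded
measurable coefficients. By Carath\'eodory's theory, local solutions exist, are unique, and depend
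continuously on the data. For $k\le N-2$ the function $1-\gamma_k^2$ satisfies a homogeneous linear equation,
so it is either always positive or always zero. Thus the $\gamma_k$ stay in $[-1,1]$, the solution exists on
the whole interval, and $g>0$.

Suppose first that $|\gamma_k(x_0)|<1$ for all $k\le N-2$. Induction on $j$ shows that
$\gamma_k\in W^{j,\infty}_{\rm loc}$ for all $k\le N-1-j$, and so $\phi\in W^{N-1,\infty}_{\rm loc}$.
The $\gamma_k$ can be recovered from $g$ by the recursion, which gives the one-to-one correspondence.
By (\ref{eq:det}), $T_{N-1}$ is positive definite and $\det T_N\ge0$ almost everywhere.
Hence $T_N\ge0$ almost everywhere, and $g$ is anti-L\"owner of order $N$ by Proposition \ref{prop:local}.

By continuity in the initial values, $g$ is anti-L\"owner of order $N$ also when $|\gamma_k(x_0)|=1$ for some
$k\le N-2$. In that case $\gamma_k$ is constant. Redefining $\gamma_j=1$ for all $j>k$ gives a solution of
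(\ref{eq:sys}) with the same $g$ for every $N$, so $g$ is anti-L\"owner of all orders.

Conversely, let $g$ be positive and anti-L\"owner of order $N$. Then $\phi\in W^{N-1,\infty}_{\rm loc}$ and
$T_N\ge0$ almost everywhere. Let $1\le k\le N-1$, and suppose that the recursion has produced
$\gamma_1,\ldots,\gamma_{k-1}$ with all their values in $(-1,1)$. Then $\gamma_k$ is defined almost
everywhere, and $|\gamma_k|\le1$ by (\ref{eq:det}). If $k=N-1$ we have the required solution.
Otherwise $\gamma_k$ is locally Lipschitz. On the open set where $|\gamma_k|<1$, formula (\ref{eq:det}) gives
$|\gamma_{k+1}|\le1$ almost everywhere, and so $|(\artanh\gamma_k)'|\le k$. A component of this set therefore
cannot have an endpoint inside the interval. If the set is the whole interval, we pass to $k+1$.
If it is empty, $\gamma_k$ is a constant $\pm1$, and we complete the solution by taking $\gamma_j=1$ for
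$j>k$.
\qed

The passage from coincident to distinct nodes in Proposition \ref{prop:local} treats one polynomial $P$ at a
time, and this does not determine the inertia of an indefinite form. We replace it by the following principle.

\begin{proposition}\label{prop:hankel}
Let $J_0$ be a compact interval and $f\in C^{N-1}(J_0)$. Let $0\le k_1\le\cdots\le k_N$ be integers with
$k_m-k_{m-1}\le1$. For $S\in J_0^m$, $1\le m\le N$, put
$$
Z(S)=\det\bigl([S](t^{i+j}f)\bigr)_{i,j=0}^{k_m-1},
$$
an empty determinant being $1$. If $Z(S)\ne0$ for all these lists whose entries are equal, then $Z$ has no
zeros at all.
\end{proposition}

\textit{Proof.}
Let $R$ be a list of length $m-2$, where $2\le m\le N$, and let $y_1<y_2<y_3$. We first verify the identity
\begin{equation}\label{eq:hirota}
\begin{aligned}
(y_3-y_1)Z(R,y_1,y_3)Z(R,y_2)={}&(y_2-y_1)Z(R,y_1,y_2)Z(R,y_3)\\
&+(y_3-y_2)Z(R,y_2,y_3)Z(R,y_1),
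\end{aligned}
\end{equation}
which is an instance of the Hirota--Miwa equation. By approximation we may take $f$ to be a polynomial.
For polynomials $q$ define
$$
L(q)=[R,y_1,y_2,y_3](qf),\qquad D_k(q)=\det\bigl(L(t^{i+j}q)\bigr)_{i,j=0}^{k-1},
$$
and let $\pi_k(y)=D_k(t-y)$. Up to normalisation, the $\pi_k$ are the orthogonal polynomials of $L$.
Christoffel's formula (\cite{szego}, Theorem 2.5), applied to the functional $q\mapsto L((t-y)q)$, gives
$$
(z-y)\,D_{l+1}(1)\,D_l\bigl((t-y)(t-z)\bigr)=\pi_{l+1}(y)\pi_l(z)-\pi_l(y)\pi_{l+1}(z).
$$
This is a polynomial identity in $y$, $z$ and the moments of $L$, so it requires no positivity.
Take $l=k_{m-1}$ and $k=k_m$. The expression
$$
D_{l+1}(1)\sum_{\rm cyclic}(y_2-y_1)\,D_l\bigl((t-y_1)(t-y_2)\bigr)\,\pi_k(y_3)
$$
is then the $3\times3$ determinant with rows $(\pi_{l+1}(y_i))_i$, $(\pi_l(y_i))_i$ and $(\pi_k(y_i))_i$.
It vanishes because $k\in\{l,l+1\}$. Since $D_{l+1}(1)$ is a non-zero polynomial in the moments, the cyclic
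sum itself vanishes for every functional $L$. A factor $t-y_i$ deletes the node $y_i$ from a divided
difference. Hence $\pi_k(y_3)=Z(R,y_1,y_2)$ and $D_l((t-y_1)(t-y_2))=Z(R,y_3)$, and (\ref{eq:hirota}) follows.

We now use induction on $m$, the case $m=1$ being part of the hypothesis. By continuity, $Z$ has a constant
sign on $J_0^{m-1}$, and a constant sign $e$ on the diagonal of $J_0^m$. Suppose that the compact set
$F=\{S\in J_0^m: eZ(S)\le0\}$ is not empty. Among its lists of least diameter, choose one with the fewest
entries equal to its minimum $y_1$ or its maximum $y_3$. Then $y_1<y_3$, and after reordering the list is
$(R,y_1,y_3)$. Let $y_2=(y_1+y_3)/2$. By (\ref{eq:hirota}), one of the lists $(R,y_1,y_2)$ and $(R,y_2,y_3)$
lies in $F$. It has either a smaller diameter, or the same diameter and fewer extreme entries.
This is a contradiction.
\qed

\textit{Proof of Theorem \ref{th:inertia}.}
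Put $I_0=[x_1,x_N]$ and $J_0=[x_1^2,x_N^2]$. Assume first that $\rho=1-\gamma_{N-1}^2$ has no zero on $I_0$.
By (\ref{eq:det}), the matrices $T_1,\ldots,T_N$ are non-singular there, and $T_N$ is congruent to
$\diag(d_0,\ldots,d_{N-1})$. For lists of length $m\le N$, the form (\ref{eq:Q}) is the direct sum of a Hankel
form of size $\lceil m/2\rceil$ built from $h$ and one of size $\lfloor m/2\rfloor$ built from $f_+$.
Both are non-degenerate at coincident nodes, by Proposition \ref{prop:local}. By Proposition
\ref{prop:hankel} they are non-degenerate for all nodes in $J_0$. The inertia of $Q_S$ is thus constant on the
connected set $J_0^N$, and Proposition \ref{prop:id} gives the result, with $\xi$ arbitrary.

In general, the signs of $d_0,\ldots,d_{N-2}$ do not depend on $\xi$, and the case just proved applies to the
leading block of order $N-1$ of $K_g$. Therefore $K_g$ is congruent to
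$$
\diag(d_0,\ldots,d_{N-2},\delta d_{N-2})
$$
for some $\delta\in\{-1,0,1\}$. We must show that $\delta$ is the sign of a value of $\rho$ on $I_0$.
This is clear if $\rho$ takes both positive and negative values.

There remains the case in which $\rho$ has a zero and $e\rho\ge0$ on $I_0$, where $e=1$ or $e=-1$.
Solve (\ref{eq:sys}) with $(1-e\epsilon)\gamma_{N-1}$ in place of $\gamma_{N-1}$, keeping the initial values
at $x_1$. For small $\epsilon>0$ the solution exists on $I_0$, and it tends uniformly to the original one as
$\epsilon\to0$. It yields a positive function in $C^{N-1}(I_0)$ to which the first case applies, with the same
signs of $d_0,\ldots,d_{N-2}$ and with $e$ in place of $\delta$. Passing to the limit in the determinant, we
find that $\delta\in\{0,e\}$. Both are signs of values of $\rho$, unless $\rho$ vanishes identically.
In that event the argument applies to both choices of $e$, and $\delta=0$.
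\qed

For $S=(t_1,t_1,\ldots,t_n,t_n)$, the form $[S](fv^2)$ has the L\"owner matrix of $f$ as its matrix in the
basis $\prod_{j\ne i}(t-t_j)$. Proposition \ref{prop:hankel} therefore applies to the inertia of L\"owner
matrices as well.

This observation also gives the promised example. Let $N=4$ and $g(x)=(2+\sin x^2)/x$, so that
$f_+=2+\sin t$. At coincident nodes the $v$-part of (\ref{eq:Q}) has determinant
$-\frac16\cos^2t-\frac14\sin^2t$. The determinant of the $u$-part, multiplied by $t^2$, differs from this by
$O(1/t)$. So $T_4$ is non-singular for all sufficiently large $x$. However, for $s\in2\pi\mathbb{N}$ the
L\"owner matrix of $f_+$ at $s,s+2\pi$ is the identity. On every half-line, $\det H_+$ thus changes sign on
the connected set of increasing quadruples, and some $K_g$ is singular.

\medskip
\textit{Proof of Theorem \ref{th:sharp}.}
Fix a list $S=(t_1,\ldots,t_N)$ of distinct positive nodes. By L\"owner's theorem, the non-negative operator
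monotone functions on $(0,\infty)$, divided by $t$, are the functions
$\int_{[0,\infty]}\frac{1+s}{t+s}\,d\mu(s)$ with $\mu$ a finite positive measure. Their restrictions to $S$
form a convex cone, which is closed because the value at $t_1$ controls the mass of $\mu$.
Every linear functional on the functions on $S$ has the form $y\mapsto(-1)^{N-1}[S](yp)$ with $\deg p<N$, and
its value at $y=1/(t+s)$ is $p(-s)/\prod_i(t_i+s)$. It is therefore non-negative on the cone exactly when
$p\ge0$ on $(-\infty,0]$. By spectral factorisation, this means that $p(z^2)=P(z)P(-z)$ for a real polynomial
$P$ of degree less than $N$. So $h|_S$ lies in the cone if and only if $Q_S\ge0$.
With Proposition \ref{prop:id} this proves the first assertion, and the formula for $\cC_N$ follows from
Theorem \ref{th:main}.

Next let $f_+\in\cM_{N+1}^+$. For a further node $s>0$ and $\deg q<N-n$, Proposition \ref{prop:hein} gives
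$(-1)^{N+1}[S,s](f_+q^2)\ge0$, that is,
\begin{equation}\label{eq:extra}
(-1)^{N-1}[S]\left(\frac{f_+q^2}{t-s}\right)\ge\frac{f_+(s)q(s)^2}{\prod_i(t_i-s)} .
\end{equation}
For small $s$ the right-hand side is non-negative, and letting $s\to0$ shows that the $u$-part of
(\ref{eq:Q}) is non-negative. For large $s$ and $\deg v<n$, take $q=v$ if $N$ is even and $q=(1-t/s)v$ if $N$
is odd. The right-hand side of (\ref{eq:extra}) is again non-negative. Multiplying by $s$ and letting
$s\to\infty$ shows that the $v$-part is non-negative too. Hence $\cM_{N+1}^+\subset\cC_N$.

It remains to construct the two examples. Fix $t_0=x_0^2\in J$.

For the first, apply Theorem \ref{th:param} on $(0,\infty)$ with $g(x_0)=1$, $\gamma_k(x_0)=0$ for
$k\le N-2$, and $\gamma_{N-1}(x)=\sin(1/(x-x_0))$. Then $f=f_+\in\cC_N$ and $t/f=f_-$. Suppose that $f_\pm$
belongs to $\cM_{N+1}(J)$ for one of the two signs. By Proposition \ref{prop:hein} with $v=1$, its divided
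differences of order $N$ have one sign, so $f_\pm^{(N-1)}$ agrees almost everywhere on $J$ with a monotone
function. By Proposition \ref{prop:schur}, $\gamma_{N-1}(x)$ is affine in $f_\pm^{(N-1)}(x^2)$, with locally
Lipschitz coefficients. So near $x_0$ it agrees almost everywhere with a function of bounded variation, which
is false.

For the second, take $f(t)=t^2$ if $N=2$. If $N\ge3$, apply Theorem \ref{th:param} on $(0,\infty)$ twice, with
$$
g(x_0)=1,\quad \gamma_k(x_0)=0\ \ (k\le N-3),\quad \gamma_{N-2}(x_0)=\pm\tfrac12,\quad \gamma_{N-1}=0 .
$$
The resulting functions $f_+$ are smooth members of $\cM_N^+$. By Proposition \ref{prop:schur}, their
derivatives at $t_0$ agree up to order $N-3$ and differ at order $N-2$. Call them $F_1$ and $F_2$, in such a
way that $(-1)^N(F_2-F_1)^{(N-2)}(t_0)>0$. Let $f=F_1$ on $(0,t_0]$ and $f=F_2$ on $(t_0,\infty)$.
For $\deg v<n$, the distribution $(-1)^N(fv^2)^{(N-1)}$ is the sum of a non-negative function and a
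non-negative mass at $t_0$. As $f$ is continuous, it follows that $(-1)^N[S](fv^2)\ge0$ for all lists of $N$
distinct nodes, so $f\in\cM_N^+$. If $t/f$ belonged to $\cM_N(J)$, then Theorem \ref{th:main} and
Proposition \ref{prop:local} would give $f\in C^{N-2}(J)$, contrary to the construction.
\qed

%------------------------------------------------------------- BIBLIOGRAPHY
\end{document}
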